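# Projective modules over PI rings with noetherian maximal spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez, Herbera and Příhoda proved that every countably generated projective module over a right noetherian PI ring is relatively big. We show that it suffices for the space of maximal two-sided ideals to be noetherian. This condition is also necessary if the conclusion is required for all factor rings. The theorem covers affine PI algebras, semilocal PI rings, and the endomorphism ring of every finitely generated module over an $h$-local domain. We also prove that, in an arbitrary PI ring, every idempotent ideal that is finitely generated as a two-sided ideal is the trace of a projective module.

## 1. Introduction

Rings have an identity. Unless stated otherwise, modules are right modules and ideals are two-sided. A *PI ring* satisfies a monic polynomial identity. A *trace ideal* is the trace $\operatorname{Tr}(Q)=\sum_{\lambda\colon Q\to\Lambda}\lambda(Q)$ of a projective $\Lambda$-module $Q$.

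A countably generated projective module $P$ is *relatively big* if there is a countably generated projective module $Q$, with trace $I$, such that
$$P\cong P\oplus Q^{(\omega)}\qquad\text{and}\qquad P/PI\ \text{ is finitely generated.}$$
Such a module is determined by $I$ and $P/PI$. So when all countably generated projectives are relatively big, their classification reduces to that of trace ideals and of finitely generated projectives.

### Previous results

The best results known to me are the following.

1. Bass [Ba] treated commutative noetherian rings. Hinohara [Hi] proved that non-finitely generated projectives are free over a connected commutative ring with noetherian maximal spectrum.
2. Příhoda [Př] proved that all countably generated projectives are relatively big over a noetherian ring satisfying condition $(*)$. This condition says that every descending chain of ideals with $J_{k+1}J_k=J_{k+1}$ is stationary.
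3. Álvarez, Herbera and Příhoda obtained the same conclusion for right noetherian PI rings [AHP, Corollary 4.9]. They also obtained it for locally semiperfect torsion-free algebras over $h$-local domains with simple artinian generic fibre [AHP, Theorem 6.17].
4. Whitehead [Wh] proved that an idempotent ideal that is finitely generated *as a left ideal* is a trace ideal. Robson and Small [RS] proved that a PI ring with the ascending chain condition (ACC) on ideals has finitely many idempotent ideals.

### New results

Let $\operatorname{Max}\Lambda$ be the set of maximal ideals, with closed sets $Z(A)=\{\mathfrak m:\mathfrak m\supseteq A\}$. It is noetherian exactly when $\Lambda$ has ACC on intersections of maximal ideals. Write $V(\Lambda)$ for the monoid of isomorphism classes of finitely generated projectives. Write $V_r^*(\Lambda)$ and $V_\ell^*(\Lambda)$ for the monoids of countably generated projective right and left modules.

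Section 2 defines *admissible* rings. They include all PI rings and the locally semiperfect algebras in item 3.

**Theorem A.** *Let $\Lambda$ be a PI ring, or more generally an admissible ring. The following are equivalent.*

*(i) $\operatorname{Max}\Lambda$ is noetherian.*

*(ii) Over every factor ring of $\Lambda$, including $\Lambda$ itself, every countably generated projective module is relatively big.*

*(iii) Every factor ring of $\Lambda$ has only finitely many trace ideals.*

*If these hold, the traces of projective right modules and of projective left modules form the same finite set $\mathcal T$, and there are monoid isomorphisms*
$$V_r^*(\Lambda)\ \cong\ \bigsqcup_{I\in\mathcal T}V(\Lambda/I)\ \cong\ V_\ell^*(\Lambda).$$
*If moreover $\Lambda$ is PI, then $\mathcal T$ is the set of idempotent ideals that are finitely generated as two-sided ideals.*

In the disjoint union, modules over $\Lambda/I$ and $\Lambda/I'$ are added after reduction modulo $I+I'$.

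The next theorem needs no chain condition.

**Theorem B.** *Let $\Lambda$ be any PI ring, and let $I=I^2$ be finitely generated as a two-sided ideal. Then $I$ is the trace of a countably generated projective right module and of a countably generated projective left module.*

**Corollary C.** *The equivalent conditions of Theorem A hold for:*

*(a) PI rings with ACC on two-sided ideals;*

*(b) finitely generated PI algebras over commutative noetherian rings;*

*(c) semilocal PI rings;*

*(d) all $R$-subalgebras of $\operatorname{End}_R(M)$, where $R$ is commutative with $\operatorname{Max}R$ noetherian and $M$ is any finitely generated $R$-module;*

*(e) the locally semiperfect algebras of [AHP, Theorem 6.17].*

*In cases (a) and (b), every idempotent ideal is a trace ideal, so there are only finitely many idempotent ideals.*

Thus Theorem A contains both theorems in item 3, as well as Hinohara's theorem. To my knowledge, the noncommutative cases (a)–(d) are new in this generality. Case (d) applies to every domain of finite character. It removes the hypotheses "torsion-free" and "locally semiperfect" from the classification of projectives over the endomorphism rings studied in [AHP].

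We also classify projective modules of arbitrary cardinality (Corollary 7.1). In Section 8 we give a commutative domain with a countably generated projective module that is not relatively big. The existence of such a domain is left open in [AHP, after Corollary 4.4].

Condition $(*)$ can fail for our rings, and the proof does not use it. We show that there is a least ideal $I$ with $P/PI$ finitely generated (§3), that $I$ is a trace ideal (§4), and that $P$ is big relative to $I$ (§5).

## 2. Preliminaries

### 2.1. Quoted results

We use the following facts.

**(F1)** If $L$ is a finitely generated left ideal with $L^2=L$, then $L\Lambda$ is the trace of a countably generated projective right module ([Wh]; see [HP, Corollary 2.7]).

**(F2)** For any ring, $P\mapsto(I,[P/PI])$ is an isomorphism from the monoid of relatively big projectives onto $\bigsqcup_I V(\Lambda/I)$. Here $I$ runs over the traces of countably generated projectives. If these ideals are the same on the right and on the left, then the right and left monoids are isomorphic ([HPW]; see [AHP, Corollaries 2.5 and 2.9]).

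**(F3)** Over a semiperfect ring $\Gamma$ with basic orthogonal idempotents $e_1,\dots,e_t$, every projective module is a direct sum of copies of the modules $e_i\Gamma$ [Fa, Theorem 3.10].

**(F4)** Let $\Gamma$ be a prime PI ring. Inverting its nonzero central elements gives a central simple algebra (Posner's theorem). There is a nonzero central $c$ such that $\Gamma[c^{-1}]$ is Azumaya over its centre (the Artin–Procesi theorem). See [MR, §§13.6–13.7].

An endomorphism $f$ of a projective module $P$ has *finite rank* if $f=\beta\alpha$ for some $\alpha\colon P\to\Lambda^n$ and $\beta\colon\Lambda^n\to P$. By the dual basis lemma, every finitely generated submodule of $P$ is fixed pointwise by a finite rank endomorphism. Consequently, for an ideal $A$,
$$P/PA\text{ is finitely generated}\iff (1-f)P\subseteq PA\text{ for some finite rank }f.\tag{1}$$
Indeed, if $P=P_0+PA$ with $P_0$ finitely generated, take $f$ fixing $P_0$. The converse is clear.

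We also recall that $P=PA$ if and only if $\operatorname{Tr}(P)\subseteq A$. The Jacobson radical is denoted by $J(\Lambda)$.

### 2.2. Admissible rings

A *central order* is a prime ring $\Gamma$ whose localization $Q(\Gamma)$ at the nonzero central elements is simple artinian. Every nonzero ideal of $\Gamma$ then contains a nonzero central element, since its localization contains $1$.

Call a maximal ideal $\mathfrak m$ of a central order *ordinary* if $\mathfrak m\subseteq J(\Gamma')$ for some ring $\Gamma'$ with $\Gamma\subseteq\Gamma'\subseteq Q(\Gamma)$. Otherwise call it *exceptional*.

**Definition 2.1.** A ring is *admissible* if each of its prime factor rings is either semiperfect, or a central order whose exceptional maximal ideals have nonzero intersection. An empty intersection is the whole ring.

This condition is left-right symmetric and passes to factor rings.

**Lemma 2.2.** *Every PI ring is admissible.*

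*Proof.* Let $\Gamma$ be a prime factor ring, with centre $C$, and take $c$ as in (F4). Let $\mathfrak m$ be a maximal ideal with $c\notin\mathfrak m$, and put $\mathfrak p=\mathfrak m\cap C$. Then $\Gamma_{\mathfrak p}$ is Azumaya over the local ring $C_{\mathfrak p}$, so its radical is its only maximal ideal. The ideal $\mathfrak m\Gamma_{\mathfrak p}$ is proper, so $\mathfrak m\subseteq J(\Gamma_{\mathfrak p})$. Hence every exceptional maximal ideal contains $c$. ∎

**Lemma 2.3.** *Let $R$ be an $h$-local domain with fraction field $K$. Let $\Lambda$ be a torsion-free $R$-algebra such that $\Lambda\otimes_RK$ is simple artinian and $\Lambda_{\mathfrak n}$ is semiperfect for all $\mathfrak n\in\operatorname{Max}R$. Then $\Lambda$ is admissible and $\operatorname{Max}\Lambda$ is noetherian.*

*Proof* (compare [AHP, §§5–6]). The ring $\Lambda$ is a central order with $Q(\Lambda)=\Lambda\otimes_RK=M_k(D)$, where $D$ is a division ring. Every nonzero ideal contains some $0\ne s\in R$. Since $R$ is $h$-local, $\Lambda/s\Lambda$ is the finite product of the rings $\Lambda_{\mathfrak n}/s\Lambda_{\mathfrak n}$ with $s\in\mathfrak n$. So every proper factor ring is semiperfect. In particular, proper closed subsets of $\operatorname{Max}\Lambda$ are finite, and this space is noetherian.

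Choose $0\neq r\in R$ such that $\Lambda[r^{-1}]$ contains the matrix units of $M_k(D)$. If $r\notin\mathfrak n$, then $\Lambda_{\mathfrak n}=M_k(T)$ for a semiperfect subring $T$ of $D$. Such a $T$ is local, so $J(\Lambda_{\mathfrak n})$ is the only maximal ideal of $\Lambda_{\mathfrak n}$.

Given $\mathfrak m\in\operatorname{Max}\Lambda$, choose $\mathfrak n\in\operatorname{Max}R$ containing $\mathfrak m\cap R$. Elements of $R\setminus\mathfrak n$ are units in the simple ring $\Lambda/\mathfrak m$. Hence $\mathfrak m$ is the contraction of a maximal ideal of $\Lambda_{\mathfrak n}$, and it is ordinary if $r\notin\mathfrak n$.

Only finitely many $\mathfrak n$ contain $r$, and each $\Lambda_{\mathfrak n}$ has finitely many maximal ideals. So there are finitely many exceptional ideals. They are nonzero and $\Lambda$ is prime, so their intersection is nonzero. ∎

**Lemma 2.4.** *Let $\Lambda$ be admissible.*

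*(a) Every primitive factor ring is simple artinian. Hence $Z(B)\subseteq Z(A)$ implies $(A+B)/B\subseteq J(\Lambda/B)$. Also, every nonzero finitely generated module $N$ has $N\ne N\mathfrak m$ for some $\mathfrak m\in\operatorname{Max}\Lambda$.*

*(b) Let $Y\subseteq\operatorname{Max}\Lambda$ be closed and irreducible, and put $\mathfrak q=\bigcap_{\mathfrak m\in Y}\mathfrak m$. Then $\Lambda/\mathfrak q$ is a central order whose exceptional maximal ideals have nonzero intersection. Moreover $Z(B)\subsetneq Y$ for every ideal $B\supsetneq\mathfrak q$.*

*Proof.* (a) A primitive semiperfect ring is simple artinian. Let $\Gamma$ be a central order with a faithful simple module $S$. Nonzero central elements act bijectively on $S$, so $S$ is a simple $Q(\Gamma)$-module. Then $\Gamma\subseteq Q(\Gamma)\cong S^k$ has finite length over $\Gamma$, so $\Gamma$ is simple artinian. The other assertions follow because primitive and maximal ideals coincide.

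(b) The ideal $\mathfrak q$ is prime because $Y$ is irreducible, and $J(\Lambda/\mathfrak q)=0$. If $\Lambda/\mathfrak q$ is semiperfect, it is therefore simple artinian, and its only maximal ideal $0$ is ordinary. Otherwise Definition 2.1 applies directly. Finally, $Z(B)=Y$ would force $B\subseteq\mathfrak q$. ∎

## 3. The least ideal modulo which a projective is finitely generated

**Lemma 3.1.** *Let $\Lambda\subseteq\Lambda'$ be rings, and let $A$ be an ideal of $\Lambda$ contained in $J(\Lambda')$. If $f$ is an endomorphism of a projective $\Lambda$-module $P$ with $(1-f)P\subseteq PA$, then $f$ is injective.*

*Proof.* Let $f(x)=0$. Write $x=\sum_{j=1}^nx_j\lambda_j(x)$ with $\lambda_j\colon P\to\Lambda$. From $x=(1-f)x$ we get
$$\lambda_i(x)=\sum_j\lambda_i\big((1-f)x_j\big)\,\lambda_j(x).$$
So the column $v=(\lambda_j(x))_j$ satisfies $v=Dv$ for some $D\in M_n(A)$. Since $1-D$ is invertible over $\Lambda'$, we get $v=0$ and $x=0$. ∎

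**Lemma 3.2.** *A projective module $P$ over a central order $\Gamma$ is finitely generated in each of the following cases:*

*(a) $P\otimes_\Gamma Q(\Gamma)$ has finite length;*

*(b) $P/PA$ is finitely generated, where $A$ is $J(\Gamma)$ or an ordinary maximal ideal.*

*Proof.* (a) View $P$ as a direct summand of a free module $\Gamma^{(X)}$. There is a finitely generated $P_0\subseteq P$ such that each element of $P$ is multiplied into $P_0$ by a nonzero central element. Choose a finite set $X_0$ with $P_0\subseteq\Gamma^{(X_0)}$. Nonzero central elements are regular, so $P\subseteq\Gamma^{(X_0)}$. Thus $P$ is a direct summand of $\Gamma^{(X_0)}$.

(b) By (1) and Lemma 3.1, $P$ has an injective finite rank endomorphism. So $P$ embeds in some $\Gamma^n$. Central localization is exact, so (a) applies. ∎

For PI rings the next lemma is due to Jøndrup [Jø]. Valette extended it to rings with right Goldie prime factors; see the introduction of [Zö].

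**Lemma 3.3.** *If $\Lambda$ is admissible, $P$ is projective and $P/PJ(\Lambda)$ is finitely generated, then $P$ is finitely generated.*

*Proof.* Write $P=P_0+PJ(\Lambda)$ with $P_0$ finitely generated. Let $f=\beta\alpha$ be a finite rank endomorphism fixing $P_0$. It is injective by Lemma 3.1.

Let $\mathfrak p$ be a prime ideal. The image of $J(\Lambda)$ lies in $J(\Lambda/\mathfrak p)$, so $P/P\mathfrak p$ is finitely generated by (F3) or Lemma 3.2(b). Nakayama's lemma gives $P=P_0+P\mathfrak p$. Hence $(1-f)P\subseteq P\mathfrak p$.

The square matrix $\alpha(1-f)\beta$ therefore has entries in the prime radical, and so it is nilpotent. It follows that $f^k(1-f)^k=0$ for some $k$. As $f$ is injective, $(1-f)^k=0$. So $f$ is invertible and $\beta$ is onto. ∎

For a projective module $P$, put
$$\mathcal I(P)=\{A\trianglelefteq\Lambda: P/PA\text{ is finitely generated}\},\qquad F(P)=\mathcal I(P)\cap\operatorname{Max}\Lambda .$$
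The set $\mathcal I(P)$ is closed upwards. It is also closed under products. Indeed, if $P=P_0+PA=P_1+PB$, then $P=P_0+P_1+PAB$.

**Proposition 3.4.** *Let $\Lambda$ be admissible with $\operatorname{Max}\Lambda$ noetherian. For every projective module $P$, the set $\mathcal I(P)$ has a least element $I(P)$. This ideal is idempotent and finitely generated as a two-sided ideal. Only finitely many ideals occur as $I(P)$.*

*Proof.* **Step 1.** We prove the following for every closed $Y\subseteq\operatorname{Max}\Lambda$, by noetherian induction.

> Only finitely many sets $F(P)\cap Y$ occur as $P$ varies. For each $P$ there is $A\in\mathcal I(P)$ with $Z(A)=F(P)\cap Y$.

If $Y$ is empty, take $A=\Lambda$. If $Y$ is a union of two proper closed subsets, apply the induction hypothesis to both and multiply the two ideals.

Suppose $Y$ is irreducible, and take $\mathfrak q$ as in Lemma 2.4(b). Let $E/\mathfrak q\ne0$ be the intersection of the exceptional maximal ideals of $\Lambda/\mathfrak q$. If $\mathfrak q\in\mathcal I(P)$, then $F(P)\cap Y=Y=Z(\mathfrak q)$. Otherwise Lemma 3.2(b) gives $F(P)\cap Y=F(P)\cap Z(E)$. Since $Z(E)\subsetneq Y$ does not depend on $P$, the induction is complete.

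**Step 2.** Fix $P$, and choose $A\in\mathcal I(P)$ with $Z(A)=F(P)$. We claim that
$$\mathcal I(P)=\{B: Z(B)\subseteq F(P)\}.\tag{2}$$
The inclusion $\subseteq$ is clear. If $Z(B)\subseteq Z(A)$, then the image of $A$ lies in $J(\Lambda/B)$. Lemma 3.3, applied to $P/PB$ over $\Lambda/B$, gives $B\in\mathcal I(P)$.

**Step 3.** Choose a finite rank $f$ with $(1-f)P\subseteq PA$, and then a finite rank $g$ with $gf=f$. Put $N=(1-g)P$. Since $1-g=(1-g)(1-f)$, we have $N=NA$.

Let $I$ be the ideal generated by all $\lambda(N)$, for $\lambda\colon P\to\Lambda$. The dual basis lemma gives $N\subseteq PI$, so $I\in\mathcal I(P)$ by (1).

Now let $B\in\mathcal I(P)$. The image $\bar N$ of $N$ in $P/PB$ is a homomorphic image of $P/PB$, so it is finitely generated. It satisfies $\bar N=\bar NA$, and the image of $A$ lies in $J(\Lambda/B)$. By Nakayama's lemma $N\subseteq PB$, and hence $I\subseteq B$. So $I$ is the least element of $\mathcal I(P)$.

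**Step 4.** Since $I^2\in\mathcal I(P)$, we have $I=I^2$. As $\operatorname{Max}\Lambda$ is noetherian, there is a finitely generated ideal $I_0\subseteq I$ with $Z(I_0)=Z(I)$. By (2), $I_0\in\mathcal I(P)$, so $I_0=I$. Finally, (2) shows that $F(P)$ determines $I(P)$, and Step 1 leaves finitely many possibilities for $F(P)$. ∎

For PI rings, Step 1 is a version of the induction on the PI degree used in [RS] and [AHP]. Step 3 adapts the descending chains of [Př] and [HP, §5].

## 4. Finitely generated idempotent ideals

**Theorem 4.1.** *Let $\Lambda$ be any ring, and let $I=I^2$ be finitely generated as a two-sided ideal. Suppose that, for each prime $\mathfrak p\not\supseteq I$, the image of $I$ in $\Lambda/\mathfrak p$ either contains a nonzero central element or is generated as an ideal by an idempotent. Then there are a finitely generated left ideal $L$ and a finitely generated right ideal $H$ such that*
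$$L\Lambda=I=\Lambda H,\qquad IL=L,\qquad HI=H.$$
*In particular, $I$ is the trace of a countably generated projective module on each side.*

*Proof.* By symmetry it suffices to find $L$. The last assertion then follows from (F1), because $L^2=L\Lambda L=IL=L$.

Fix a finite set $X$ generating the ideal $I$. A *witness* for an ideal $C$ is a finitely generated left ideal $L$ with
$$L\Lambda=I\qquad\text{and}\qquad L\subseteq IL+C.$$
We must find a witness for $0$. We do so by a prime ideal principle, in the spirit of [LR].

If $L$ is a witness for $C$, then so is $L+La_1+\dots+La_r$ for any $a_i\in\Lambda$. These left ideals form a directed family with union $I$. So a witness can be enlarged to contain any given finite subset of $I$. Since $I=I^2$, it can also be enlarged so that $X\subseteq IL$.

**Claim.** *If $A$ and $B$ have witnesses, then so does $AB$.*

Take a witness $L$ for $B$ with $X\subseteq IL$. Choose a finitely generated left ideal $L'$ with
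$$X\subseteq L'\subseteq IL\qquad\text{and}\qquad L\subseteq L'+B.$$
Then $L'\subseteq IL\subseteq IL'+IB$. Hence there are finitely many $y_j\in I$ and $b_j\in B$ such that
$$L'\subseteq IL'+\sum_j\Lambda y_jb_j.$$
Take a witness $M$ for $A$ containing all the $y_j$, and put $L''=L'+\sum_jMb_j$. This is a finitely generated left ideal with $X\subseteq L''\subseteq I$. We have
$$Mb_j\subseteq IMb_j+AB\subseteq IL''+AB,$$
and therefore also $L'\subseteq IL'+\sum_jMb_j\subseteq IL''+AB$. So $L''$ is a witness for $AB$, and the claim is proved.

Suppose that $0$ has no witness. Witnesses are finitely generated, so a witness for the union of a chain of ideals is a witness for some member of the chain. By Zorn's lemma there is an ideal $\mathfrak p$ maximal among those with no witness.

We have $I\not\subseteq\mathfrak p$, since otherwise $\Lambda X$ would be a witness. If $A,B\supsetneq\mathfrak p$, then $AB$ has a witness by the claim, so $AB\not\subseteq\mathfrak p$. Thus $\mathfrak p$ is prime, and the hypothesis leaves two cases.

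Suppose some $c\in I$ is nonzero and central modulo $\mathfrak p$. Then $\mathfrak p+\Lambda c^2$ is an ideal strictly containing $\mathfrak p$. It has a witness $L$, and we may assume $c\in L$. But then $\Lambda c^2\subseteq IL$, so $L$ is a witness for $\mathfrak p$.

Suppose instead that $I+\mathfrak p=\Lambda u\Lambda+\mathfrak p$, with $u\in I$ and $u^2-u\in\mathfrak p$. Choose finitely many $a_j$ with $X\subseteq\sum_j\Lambda ua_j+\mathfrak p$. Since $ua_j\equiv u\cdot ua_j$ modulo $\mathfrak p$, the left ideal $\Lambda X+\sum_j\Lambda ua_j$ is a witness for $\mathfrak p$.

Both cases contradict the choice of $\mathfrak p$. ∎

**Proof of Theorem B.** Every prime factor ring of a PI ring is a central order, so Theorem 4.1 applies. ∎

**Corollary 4.2.** *In Proposition 3.4, each ideal $I(P)$ satisfies the conclusions of Theorem 4.1.*

*Proof.* Let $\mathfrak p\not\supseteq I(P)$ be prime, and put $\Gamma=\Lambda/\mathfrak p$. If $\Gamma$ is a central order, the image of $I(P)$ contains a nonzero central element.

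Otherwise $\Gamma$ is semiperfect. The image of $I(P)$ is the least element of $\mathcal I(P/P\mathfrak p)$. By (F3) this is $\Gamma e\Gamma$, where $e$ is the sum of those $e_i$ for which $e_i\Gamma$ occurs infinitely often in $P/P\mathfrak p$. ∎

## 5. Bigness

Throughout this section $\Lambda$ is admissible, $\operatorname{Max}\Lambda$ is noetherian, $P$ is a countably generated projective module, and $I=I(P)$.

The next proof improves a map at one generic point at a time, as in arguments of Forster–Swan type.

**Lemma 5.1.** *Let $M$ be a finitely generated module with $MI=M$. Let $\varphi\colon P\to M$ be a homomorphism, and let $P_0\subseteq P$ be finitely generated. Then some epimorphism $P\to M$ agrees with $\varphi$ on $P_0$.*

*Proof.* Consider pairs $(\psi,P_1)$, where $\psi\colon P\to M$ agrees with $\varphi$ on $P_0$ and $P_1\supseteq P_0$ is a finitely generated submodule of $P$. To such a pair attach
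$$N=M/\psi(P_1),\qquad Y=\overline{\{\mathfrak m\in\operatorname{Max}\Lambda: N\ne N\mathfrak m\}}.$$
Choose a pair for which $Y$ is minimal. If $Y$ is empty, then $N=0$ by Lemma 2.4(a), and we are done.

Suppose $Y$ is not empty. Write $Y=Z(\mathfrak q)\cup Y'$, where $Z(\mathfrak q)$ is an irreducible component, $\mathfrak q$ is the intersection of its points, and $Y'$ is the union of the other components. By Lemma 2.4(b), $\Gamma=\Lambda/\mathfrak q$ is a central order. Among the pairs with this $Y$, choose one minimizing
$$\rho=\operatorname{length}_{Q(\Gamma)}\big(N\otimes_\Lambda Q(\Gamma)\big).$$

*Case $\rho=0$.* The finitely generated $\Gamma$-module $N/N\mathfrak q$ is killed by a nonzero central element. So $NB\subseteq N\mathfrak q$ for some ideal $B\supsetneq\mathfrak q$. If $\mathfrak m\in Z(\mathfrak q)\setminus Z(B)$, then $N=N(\mathfrak m+B)=N\mathfrak m$. Hence $Y\subseteq Z(B)\cup Y'$. This is impossible, because $Z(\mathfrak q)$ is irreducible and lies in neither $Z(B)$ nor $Y'$.

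*Case $\rho>0$.* We have $N=NI$ and $N\neq N\mathfrak q$, so $I\not\subseteq\mathfrak q$. Thus $P/P\mathfrak q$ is not finitely generated. By Lemma 3.2(a), $P\otimes_\Lambda Q(\Gamma)$ has infinite length.

Let $f=\beta\alpha$, with $\alpha\colon P\to\Lambda^n$, be a finite rank endomorphism fixing $P_1$. The maps $\alpha$ and $\psi$ induce a homomorphism
$$P/P\mathfrak q\longrightarrow\Gamma^n\oplus N/N\mathfrak q.$$
Its target has finite length after central localization, so it is not injective. Choose $x\in P\setminus P\mathfrak q$ whose class lies in the kernel, and choose $\lambda\colon P\to\Lambda$ with $\lambda(x)\notin\mathfrak q$. Since $f(x)\in P\mathfrak q$, the element $a=\lambda(x-f(x))$ is not in $\mathfrak q$.

The nonzero module $N\otimes_\Lambda Q(\Gamma)$ is faithful over the simple ring $Q(\Gamma)$. Each of its elements is the image of an element of $M$ divided by a central element. So there is $u\in M$ such that $ua$ has nonzero image in it. Define
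$$\psi'(y)=\psi(y)+u\,\lambda\big(y-f(y)\big),\qquad P_1'=P_1+x\Lambda .$$
Then $\psi'$ agrees with $\psi$ on $P_1$. The module $N'=M/\psi'(P_1')$ is the quotient of $N$ by the submodule generated by the class of $\psi'(x)$.

The closed set attached to $(\psi',P_1')$ is thus contained in $Y$, and equals $Y$ by minimality. In $N\otimes_\Lambda Q(\Gamma)$, the image of $\psi'(x)$ equals that of $ua$, which is nonzero. So the new pair has smaller $\rho$, a contradiction. ∎

**Proposition 5.2.** *Every countably generated module $U$ with $UI=U$ is a homomorphic image of $P$.*

*Proof.* By Corollary 4.2 there is a finitely generated right ideal $H$ with $\Lambda H=I$ and $HI=H$. Then $U=UI=\sum_{u\in U}uH$. Each $uH$ is finitely generated and satisfies $(uH)I=uH$. Hence $U$ is the union of a chain $0=M_0\subseteq M_1\subseteq\cdots$ of finitely generated submodules with $M_nI=M_n$.

We finish by a limit construction like those of [Ba] and [AHP, Proposition 6.16]. Let $p_1,p_2,\dots$ generate $P$. Start with $P_0=0$ and $\varphi_0=0$.

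Given $\varphi_{n-1}\colon P\to M_{n-1}$ and a finitely generated $P_{n-1}\subseteq P$, Lemma 5.1 gives an epimorphism $\varphi_n\colon P\to M_n$ agreeing with $\varphi_{n-1}$ on $P_{n-1}$. Choose a finitely generated $P_n\supseteq P_{n-1}+p_n\Lambda$ with $\varphi_n(P_n)=M_n$.

The restrictions $\varphi_n|_{P_n}$ are compatible. They define an epimorphism from $P=\bigcup P_n$ onto $U$. ∎

## 6. Proofs of Theorem A and Corollary C

### Proof of Theorem A

**(i) implies (ii), (iii) and the final assertions.** The hypotheses pass to factor rings, so it suffices to treat $\Lambda$ itself.

Let $P$ be countably generated projective. By Corollary 4.2, $I(P)=\operatorname{Tr}(Q)$ for a countably generated projective $Q$. By Proposition 5.2 there is an epimorphism $P\to Q^{(\omega)}$. It splits, so $P\cong P\oplus Q^{(\omega)}$. As $P/PI(P)$ is finitely generated, $P$ is relatively big.

For any projective module $Q$, the module $(Q/QB)^{(\omega)}$ is finitely generated if and only if $Q=QB$. Hence $\operatorname{Tr}(Q)=I(Q^{(\omega)})$. By Proposition 3.4 there are finitely many trace ideals, and each is a finitely generated idempotent ideal. By Corollary 4.2 each is the trace of a countably generated projective module on both sides.

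The same arguments apply to left modules, so the two sets of trace ideals coincide. The monoid isomorphisms follow from (F2). For PI rings, Theorem B completes the description of $\mathcal T$.

**Each of (ii) and (iii) implies (i).** This part holds for every ring. Suppose $Y_1\supsetneq Y_2\supsetneq\cdots$ are closed sets, and choose $\mathfrak m_i\in Y_i\setminus Y_{i+1}$. The ideal $\bigcap_{j\ne i}\mathfrak m_j$ contains the product
$$\mathfrak m_1\cdots\mathfrak m_{i-1}\cdot\bigcap_{\mathfrak m\in Y_{i+1}}\mathfrak m .$$
No factor of this product lies in the prime ideal $\mathfrak m_i$. Therefore $\mathfrak m_i+\bigcap_{j\ne i}\mathfrak m_j=\Lambda$.

By the Chinese remainder theorem, $\bar\Lambda=\Lambda/\bigcap_j\mathfrak m_j$ has orthogonal central idempotents $e_i$ with $e_i\bar\Lambda\cong\Lambda/\mathfrak m_i$. The ideals $e_i\bar\Lambda$ are distinct trace ideals, so (iii) fails.

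The projective $\bar\Lambda$-module $P=\bigoplus_ie_i\bar\Lambda$ is not finitely generated, but each $P/P\mathfrak m_i$ is cyclic. If $P\cong P\oplus Q^{(\omega)}$, then $Q=Q\mathfrak m_i$ for all $i$, so the trace of $Q$ in $\bar\Lambda$ is zero. Hence $P$ is not relatively big, and (ii) fails. ∎

### Proof of Corollary C

In cases (a) and (c), $\operatorname{Max}\Lambda$ is clearly noetherian. In case (a) every ideal is finitely generated, so Theorem B applies to every idempotent ideal. Case (e) is Lemma 2.3.

**(b)** Let $\Lambda$ be a finitely generated PI algebra over a commutative noetherian ring $R$. It is classical that $\Lambda$ has ACC on semiprime ideals (see [Pr]). We recall the argument.

The PI degrees of the prime factors are bounded. So there is an $n$ such that every prime factor embeds, as an $R$-algebra, in $n\times n$ matrices over a field. Let $u\colon\Lambda\to M_n(C)$ be the universal $n$-dimensional representation. Here $C$ is a finitely generated commutative $R$-algebra, hence noetherian. Every prime ideal of $\Lambda$, and so every semiprime ideal $B$, has the form $u^{-1}(M_n(\mathfrak a))$ for an ideal $\mathfrak a$ of $C$. We may take $\mathfrak a$ to be generated by the entries of $u(B)$. This gives the ACC, so $\operatorname{Max}\Lambda$ is noetherian.

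Now let $I=I^2$. By the ACC, some finitely generated ideal $I_0\subseteq I$ has the same prime radical as $I$. Braun's theorem [Br] says that the nil radical of a finitely generated PI algebra over a commutative noetherian ring is nilpotent. Applied to $\Lambda/I_0$, it gives $I=I^k\subseteq I_0$ for some $k$. So $I$ is finitely generated, and Theorem B applies.

**(d)** Let $\Lambda\subseteq\operatorname{End}_R(M)$ be an $R$-subalgebra, and fix an epimorphism $R^n\to M$. The matrices inducing elements of $\Lambda$ form an $R$-subalgebra $S\subseteq M_n(R)$ that maps onto $\Lambda$. The ring $S$ is PI, so it suffices to show that $\operatorname{Max}S$ is noetherian.

For $\mathfrak m\in\operatorname{Max}S$, the centre of $S/\mathfrak m$ is a field. It is integral over $R/(\mathfrak m\cap R)$ by the Cayley–Hamilton theorem. Thus contraction defines a map $\pi\colon\operatorname{Max}S\to\operatorname{Max}R$.

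We show by noetherian induction that $\pi^{-1}(Y)$ is noetherian for every closed $Y\subseteq\operatorname{Max}R$. A finite union of noetherian subspaces is noetherian, so we may assume that $Y$ is irreducible. Let $\mathfrak p$ be the intersection of its points, a prime ideal of $R$.

If $a\in S\cap M_n(\mathfrak p)$, then $a^n\in\mathfrak pS$ by Cayley–Hamilton. So every maximal ideal containing $\mathfrak pS$ contains the ideal $S\cap M_n(\mathfrak p)$. This identifies $\pi^{-1}(Y)$ with $\operatorname{Max}\bar S$, where $\bar S$ is the image of $S$ in $M_n(R/\mathfrak p)$.

Let $K$ be the fraction field of $R/\mathfrak p$. The finite-dimensional algebra $K\bar S\subseteq M_n(K)$ has finitely many maximal ideals $\mathfrak n_i$, and their intersection is nilpotent. Put $\mathfrak q_i=\bar S\cap\mathfrak n_i$. Then $\operatorname{Max}\bar S=\bigcup_iZ(\mathfrak q_i)$.

Let $B\supsetneq\mathfrak q_i$ be an ideal of $\bar S$. Then $KB\supsetneq K\mathfrak q_i=\mathfrak n_i$, so $1\in KB$. Hence $B$ contains the image of some $r\in R\setminus\mathfrak p$, and
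$$Z(B)\subseteq\pi^{-1}\big(Y\cap Z(rR)\big).$$
The right side is noetherian by induction, since $Y\cap Z(rR)\subsetneq Y$. So every proper closed subset of $Z(\mathfrak q_i)$ is noetherian. Therefore each $Z(\mathfrak q_i)$ is noetherian, and so is $\pi^{-1}(Y)$. ∎

## 7. Consequences

**Corollary 7.1.** *Let $\Lambda$ be admissible with $\operatorname{Max}\Lambda$ noetherian, and let $P$ be any projective module. For each infinite cardinal $\kappa$ there is a least ideal $I_\kappa$ such that $P/PI_\kappa$ is generated by fewer than $\kappa$ elements. It belongs to $\mathcal T$. The ideals $I_\kappa$ and the finitely generated module $P/PI_{\aleph_0}$ determine $P$ up to isomorphism.*

*In particular, all non-finitely generated projectives are free if and only if $\mathcal T=\{0,\Lambda\}$.*

*Proof.* We have $I_{\aleph_0}=I(P)$. For $I\in\mathcal T$, fix a countably generated projective $Q_I$ with trace $I$.

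Let $W$ be a direct sum of $\aleph_0$ countably generated projectives, each with trace $I$. Then $I(W)=I$ and $W=WI$. So $W\cong Q_I^{(\omega)}$ by Theorem A and (F2). In particular,
$$Q_I^{(\kappa)}\oplus Q_{I'}^{(\kappa)}\cong Q_{I+I'}^{(\kappa)}\qquad\text{for infinite }\kappa.\tag{3}$$

By Kaplansky's theorem, $P$ is a direct sum of countably generated modules. Group them according to their traces. Since $\mathcal T$ is finite, this gives
$$P\cong P_0\oplus\bigoplus_{I\in\mathcal S}Q_I^{(\kappa_I)},$$
with $P_0$ countably generated, $\mathcal S\subseteq\mathcal T$, and each $\kappa_I$ uncountable. For uncountable $\kappa$, the ideal $I_\kappa$ therefore exists and equals $\sum_{\kappa_I\ge\kappa}I$.

Put $P_1=P_0\oplus\bigoplus_{I\in\mathcal S}Q_I^{(\omega)}$. Then $I(P_1)=I_{\aleph_0}$ and $P_1/P_1I_{\aleph_0}\cong P/PI_{\aleph_0}$. So the invariants determine $P_1$. By (3),
$$P\cong P_1\oplus\bigoplus_{\kappa>\aleph_0,\ I_\kappa\ne0}Q_{I_\kappa}^{(\kappa)},$$
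so they determine $P$.

If $\mathcal T=\{0,\Lambda\}$, a non-finitely generated $P$ has the invariants of a free module. If instead $I\in\mathcal T\setminus\{0,\Lambda\}$, then $Q_I^{(\omega)}$ is neither finitely generated nor free. ∎

Write $\operatorname{Add}(M)$ for the class of direct summands of direct sums of copies of $M$.

**Corollary 7.2.** *Let $R$ be commutative with $\operatorname{Max}R$ noetherian. Let $\Gamma$ be an $R$-algebra, and let $M$ be a $\Gamma$-module that is finitely generated over $R$. Put $\Lambda=\operatorname{End}_\Gamma(M)$, and let $\mathcal T$ be its finite set of finitely generated idempotent ideals.*

*(a) The direct summands of $M^{(\omega)}$ are classified by $\bigsqcup_{I\in\mathcal T}V(\Lambda/I)$.*

*(b) Every indecomposable module in $\operatorname{Add}(M)$ is finitely generated.*

*(c) Every module in $\operatorname{Add}(M)$ is a direct sum of finitely generated modules if and only if, for each $I\in\mathcal T$, the ideal $I$ is the trace of a finitely generated projective and the map $V(\Lambda)\to V(\Lambda/I)$ is onto.*

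*Proof.* The functor $\operatorname{Hom}_\Gamma(M,-)$ is an equivalence from $\operatorname{Add}(M)$ to the projective $\Lambda$-modules [Fa, Theorem 4.7]. It preserves direct sums and matches the finitely generated objects. So (a) follows from Corollary C(d).

For (b), an indecomposable projective is countably generated, hence relatively big. Indecomposability forces $Q=0$ in the definition, so the module is finitely generated.

For (c) we use [AHP, Proposition 1.19]. It says that all relatively big projectives are direct sums of finitely generated modules exactly when two conditions hold: each trace ideal is the trace of such a direct sum, and the maps $V(\Lambda)\to V(\Lambda/I)$ are onto. As each $I\in\mathcal T$ is finitely generated, a finite direct sum suffices in the first condition. ∎

## 8. Remarks on the hypotheses

**Condition $(*)$ can fail.** Take a valuation domain with an infinite chain of primes $\mathfrak p_1\supsetneq\mathfrak p_2\supsetneq\cdots$. Then $\mathfrak p_{k+1}\mathfrak p_k=\mathfrak p_{k+1}$ for all $k$, although the maximal spectrum is a single point.

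**Admissibility cannot be omitted.** Gerasimov and Sakhaev [GS] constructed a semilocal ring with a non-finitely generated projective module $P$ such that $P/PJ$ is finitely generated, where $J$ is the Jacobson radical. If $P\cong P\oplus Q^{(\omega)}$, then $Q=QJ$ and so $Q=0$. Hence $P$ is not relatively big.

**Finitely many trace ideals in $\Lambda$ alone is not enough.** This fails even for commutative domains, whose only trace ideals are $0$ and the whole ring. The following example uses the familiar characteristic class obstruction for infinite sums of line bundles, in the style of Dixmier and Douady [DD].

**Proposition 8.1.** *There is a commutative domain with a countably generated projective module that is neither finitely generated nor free, and hence is not relatively big.*

*Proof.* Let
$$R=\mathbb R[x_i,y_i:i\ge1]\big/(x_i^2+y_i^2-1:i\ge1).$$
This is a domain, since $R\otimes_{\mathbb R}\mathbb C$ is a Laurent polynomial ring. Let $L_i\subseteq R^2$ be the image of the idempotent matrix
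$$\frac12\begin{pmatrix}1+x_i&y_i\\y_i&1-x_i\end{pmatrix},$$
and put $P=\bigoplus_iL_i$. This module is not finitely generated.

Suppose $\lambda(s)=1$ for some $\lambda\colon P\to R$ and some $s\in L_1\oplus\dots\oplus L_n$. Specialize $(x_j,y_j)$ to $(1,0)$ for $j>n$. Then $s$ gives a nowhere vanishing section of $\ell_1\oplus\dots\oplus\ell_n$ over $(S^1)^n$, where $\ell_i$ is the Möbius bundle pulled back from the $i$-th factor.

The top Stiefel–Whitney class of this bundle is the product of the $n$ standard generators of $H^1((S^1)^n;\mathbb F_2)$. This product is nonzero, so no such section exists. Thus $P$ has no direct summand isomorphic to $R$, and it is not free.

Finally, over a commutative domain the only relatively big projective that is not finitely generated is $R^{(\omega)}$, by (F2). ∎
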